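\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GG}{{\mathbf G}}

\begin{document}
\title{Linear groups with one almost right Engel element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear groups; Engel sinks; hypercenter}
\subjclass[2020]{20F45, 20H20, 20F19}
\begin{abstract}
Let $g$ be an element of a linear group $G$ of degree $d$. Suppose that a fixed set of $m$ elements contains, for each $x\in G$, all but finitely many terms of the sequence $[g,x],[g,x,x],\dots$. We show that $g$ is hypercentral modulo a finite normal subgroup of $G$. For fixed $d\geq2$ this subgroup can be chosen of order at most $2^{m+o(m)}$, and the base $2$ is best possible.
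\end{abstract}

\maketitle

\section{Introduction}

A group is linear of degree $d$ if it is a subgroup of $GL(d,F)$, where $F$ is any field. We write $[y,x]=y^{-1}x^{-1}yx$, $[y,{}_0\,x]=y$ and $[y,{}_{n+1}\,x]=[[y,{}_n\,x],x]$. A \emph{right Engel sink} of an element $g$ of a group $G$ is a set which, for each $x\in G$, contains $[g,{}_n\,x]$ for all large $n$. The element $g$ is \emph{right Engel} if $\{1\}$ is such a set, and \emph{almost right Engel} if some finite set is. Left Engel sinks are defined in the same way from the commutators $[x,{}_n\,g]$.

The right Engel elements of $G$ form the hypercenter $Z_\infty(G)$ when $G$ is finite, by a theorem of Baer \cite[12.3.7]{rob}, and when $G$ is linear, by a theorem of Gruenberg \cite{grue}. Shumyatsky \cite{shu} proved that a linear group is finite-by-hypercentral if \emph{all} of its elements are almost right Engel. Related conditions on all elements have been studied for linear groups in \cite{monat,weak} and for compact groups in \cite{ks1,ks2}. For a single element, Khukhro and Shumyatsky \cite{ks3} recently showed that the order of a finite group $G$ with $G=[G,g]$ is bounded in terms of the size of a right Engel sink of $g$. They also bounded, in the same terms, the order of the subgroup generated by the minimal left Engel sink of an element of any finite group. Their work extends a result of Guralnick and Tracey \cite{gt} on involutions.

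Here we describe an individual almost right Engel element of an arbitrary linear group. Nothing is assumed about the other elements.

\begin{theorem}\label{main}
Let $G$ be a linear group of degree $d$, and let $g\in G$ have a right Engel sink with at most $m$ elements. Then $G$ has a finite normal subgroup $N$ such that $gN\in Z_\infty(G/N)$ and
$$|N|\leq 2^{m+o(m)},$$
where the term $o(m)$ is a function of $d$ and $m$ only. For each $d\geq2$ the base $2$ cannot be decreased.
\end{theorem}

Conversely, if $N$ is a finite normal subgroup and $gN\in Z_\infty(G/N)$, then $N$ is a right Engel sink of $g$. Thus the theorem characterizes the almost right Engel elements of linear groups. The main theorem of \cite{shu} is a special case of the following consequence.

\begin{corollary}\label{cor}
The almost right Engel elements of a linear group $G$ form a subgroup. If this subgroup is Zariski dense in $G$, then $G$ is finite-by-hypercentral.
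\end{corollary}

There is no bound for $|N|$ that is independent of $d$, even when $m=2$ (Example \ref{ex}). We do not determine the true size of the term $o(m)$, and our estimate for it is ineffective.

The proof reduces to finite linear groups. In Section 3 we use algebraic groups to show that $C_G(N)$ has index polynomial in $m$. This makes $N$ nearly abelian, and the remaining problem is arithmetical. It is treated in Sections 4 and 5 with the help of two theorems of Corvaja and Zannier \cite{cz1,cz2}. The classification of finite simple groups is not used.

\section{Sinks with abelian normal closure}

An almost right Engel element $g\in G$ has a smallest right Engel sink $\R(g)$. It consists of the elements which occur infinitely often in some sequence $([g,{}_n\,x])_n$. Let $N(g)$ denote the normal closure of $\R(g)$ in $G$. An epimorphism maps $\R(g)$ and $N(g)$ onto the corresponding sets for the image of $g$.

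Abelian normal subgroups are often written additively, as right modules, so that $[v,x]=v(x-1)$. Logarithms are to base $2$ unless another base is shown. Asymptotic notation refers to $m\to\infty$. Standard facts on coprime action are used without comment.

In this section $G$ is finite, $|\R(g)|\leq m$, $N=N(g)$ and $M=\langle g^G\rangle$. \emph{We assume that $N$ is abelian.} By Baer's theorem, $M/N\leq Z_\infty(G/N)$.

\begin{lemma}\label{fit}
Let $h=|G:C_G(N)|$. There is a normal subgroup $N_1$ of $G$, contained in $N$, such that $|N_1|\leq m^{\log h}$ and $M/N_1$ is nilpotent.
\end{lemma}
\begin{proof}
Put $L=\bigcap_nN(g-1)^n$. For $a\in N$ and $n\geq1$ we have $[g,{}_n\,ga]=-a(g-1)^n$. Since $g-1$ permutes $L$, it follows that $L\subseteq\R(g)$. Let $N_1$ be the normal closure of $L$.

For a prime $\ell$, the Sylow $\ell$-subgroup $L_\ell$ of $L$ is $[N_\ell,s]$, where $s$ is the $\ell'$-part of $g$. Modulo $C_G(N)$ the group $\langle s^G\rangle$ is generated by at most $\log h$ conjugates of $s$. So the normal closure $[N_\ell,\langle s^G\rangle]$ of $L_\ell$ is a sum of at most $\log h$ conjugates of $L_\ell$. This gives $|N_1|\leq|L|^{\log h}$.

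For every $y\in G$ the sequence $[y,{}_n\,g]$ enters $N$, and then enters $L$. Thus $gN_1$ is left Engel, and it lies in the Fitting subgroup of $G/N_1$ by \cite[12.3.7]{rob}.
\end{proof}

\begin{lemma}\label{lin}
Suppose that $M$ is a nilpotent $\pi$-group, and let $Q$ be a $\pi'$-subgroup of $G$. Then $[M,Q]\leq N$, and there is $v\in N$ such that
$$[g,{}_k\,x]=v(x-1)^k\in\R(g)\qquad\text{for all }x\in Q,\ k\geq1.$$
\end{lemma}
\begin{proof}
The group $Q$ centralizes the hypercentral $\pi$-subgroup $M/N$ of $G/N$. Hence $g=cv$ with $c\in C_M(Q)$ and $v\in N$, which gives the formula. As $x-1$ permutes $[N,x]$, the sequence $v(x-1)^k$, $k\geq1$, is purely periodic.
\end{proof}

\begin{lemma}\label{gen}
Suppose that $M$ is a nilpotent $\pi$-group, and that either $|\pi|=1$ or $G/C_G(N)$ is a $\pi'$-group. Let $K$ be the subgroup generated by all $\pi'$-elements of $G$, and let $s_1,\dots,s_k$ be $\pi'$-elements generating $K$ modulo $C_K(N)$. Then $N$ is generated as a $G$-module by the elements $[g,s_i]$ together with $k$ subgroups of order at most $m$.
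\end{lemma}
\begin{proof}
We have $[M,K]\leq N$. Put $B=C_K(N)$. The map $\beta(b)=[g,b]$ is a homomorphism $B\to N$, and
$$[g,s_i^b]=[g,s_i[s_i,b]]=[g,s_i]+\beta(b)-\beta(b^{s_i})\qquad(b\in B).$$
So the elements $[g,s_i^b]$ form a coset $[g,s_i]+Y_i$ of a subgroup $Y_i$ of $N$. Lemma \ref{lin} shows that $|Y_i|\leq m$.

Factor out the submodule generated by these cosets. We must show that $N$ becomes trivial. The element $g$ now centralizes $K_0=\langle s_i^b\mid i\leq k,\ b\in B\rangle$. We have $K=K_0B$, and $K_0$ is normal in $K$. The group $B/C_B(M)$ stabilizes the series $M\geq N\geq1$ and so is a $\pi$-group. Hence $K/K_0C_B(M)$ is a $\pi$-group generated by $\pi'$-elements, that is, it is trivial. Thus $K$ centralizes $g$, and therefore $M$. Under either of our hypotheses, $[N,K]=1$ implies $N\leq Z_\infty(G)$. Then $g\in Z_\infty(G)$ and $N=1$.
\end{proof}

\section{The centralizer of a sink in a finite linear group}

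The aim of this section is Proposition \ref{index}. Two of the devices used here appear, for finite simple groups, in \cite[Section 3]{ks3}. One is a normalizer which an Engel sequence cannot enter from outside. The other is to count pairs of consecutive terms in a sink.

Let $\GG\leq GL(d,F)$ be a closed subgroup, where $F$ is algebraically closed, and let $\GG^0$ be its identity component. Let $T$ be a maximal torus, and put $C=C_{\GG^0}(T)$ and $D=N_{\GG}(T)$. We recall the following facts \cite[\S\S8, 10--12]{borel}. All maximal tori are conjugate under $\GG^0$. The group $C$ is connected and nilpotent, of class at most $c$, say, and $C=T\times C_u$ with $C_u$ unipotent. We have $D^0=C$, and the union of the $\GG^0$-conjugates of $C$ is dense in $\GG^0$.

\begin{lemma}\label{generic}
There is a dense open subset $C_*$ of $C$ such that, for $x\in C_*$ and $y\in\GG$, the inclusion $[y,x]\in D$ implies $y\in D$.
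\end{lemma}
\begin{proof}
Let $e=|D:C|$. Let $T_*$ be the set of $t\in T$ such that distinct weights of $T$ on $F^d$ take distinct values at $t^e$. This set is dense and open in $T$, and $C_{\GG^0}(t^e)=C$ for $t\in T_*$. Put $C_*=T_*\times C_u$.

Suppose that $x=tu\in C_*$ and $[y,x]\in D$. Then $x^y\in D$, so $(x^e)^y\in C$. Taking semisimple parts, we get $t^e\in T^{y^{-1}}$. The torus $T^{y^{-1}}$ therefore centralizes $t^e$. So it lies in $C$ and equals $T$.
\end{proof}

\begin{lemma}\label{depth}
Let $L$ be the intersection of the normalizers in $\GG$ of all maximal tori. There are a torus $S\leq L$, normal in $\GG$ and central in $\GG^0$, and an integer $b$ such that, for $y\in L$ and $x\in\GG$, the inclusion $[y,{}_{b+1}\,x]\in S$ implies $[y,{}_b\,x]\in S$.
\end{lemma}
\begin{proof}
The subgroup $L$ is closed and normal, and $L^0\leq C$. Hence $L^0=S\times U$, where the torus $S$ and the unipotent group $U$ are normal in $\GG$. By rigidity of tori, $S$ is central in $\GG^0$.

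The normal subgroup $K=C_{\GG}(L^0)^0$ contains $T$. By the Frattini argument the closed subgroup $KC$ has finite index in $\GG^0$, so $KC=\GG^0$. Therefore $[U,{}_c\,\GG^0]=[U,{}_c\,C]=1$. The factors of the series of subgroups $[U,{}_i\,\GG^0]$ are vector groups in characteristic $0$, and abelian $p$-groups of finite exponent in characteristic $p$. It follows that there is a series
$$L=L_0\geq L_1=L^0\geq L_2\geq\dots\geq L_t=S$$
of normal subgroups of $\GG$ in which every factor after the first is a vector space over the prime field and is centralized by $\GG^0$.

Let $f=|\GG:\GG^0|$. On each of these vector spaces $x^f=1$, so $\ker(x-1)^n\subseteq\ker(x-1)^f$ for all $n$. Put $b_0=\max\{f,|L:L^0|\}$. If $y\in L_i$ and $[y,{}_n\,x]\in L_{i+1}$ for some $n$, then this holds for $n=b_0$. So we can take $b=tb_0$.
\end{proof}

\begin{proposition}\label{gap}
For each $d$ there is $\delta(d)>0$ with the following property. If $G$ is a finite linear group of degree $d$ and $g\in G\setminus Z_\infty(G)$, then at least $\delta(d)|G|$ elements $x\in G$ satisfy $[g,{}_n\,x]\neq1$ for all $n$.
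\end{proposition}
\begin{proof}
Suppose not. Then there are finite groups $G_i\leq GL(d,F_i)$, with $F_i$ algebraically closed, and elements $g_i\notin Z_\infty(G_i)$ such that the sets
$$X_i=\{x\in G_i\mid[g_i,{}_n\,x]=1\text{ for some }n\}$$
satisfy $|X_i|/|G_i|\to1$. Let $F$, $\Gamma$, $X$ be the ultraproducts of the $F_i$, $G_i$, $X_i$ over a nonprincipal ultrafilter, and let $g=(g_i)\in\Gamma$. Let $\GG$ be the Zariski closure of $\Gamma$ in $GL(d,F)$. We use the notation introduced above for $\GG$.

A closed set $Y\subseteq\GG$ is defined by finitely many polynomials, so $Y\cap\Gamma$ is an ultraproduct of subsets of the $G_i$. In this proof we denote these subsets by $Y_i$. By \L o\'s's theorem, a first-order statement about finitely many such sets holds in $\Gamma$ if and only if it holds in almost all $G_i$.

First, $X$ is dense in $\GG$. Indeed, any finitely many translates of $X$ in $\Gamma$ have a common point. Let $\overline X$ be the closure of $X$ in $\Gamma$. As the topology is Noetherian, $\bigcap_{\gamma\in\Gamma}\gamma\overline X$ is a finite intersection, and so is nonempty. Being invariant under translation, it equals $\Gamma$.

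Next we show that $g\in L$. Suppose that $x=(x_i)\in X\cap C_*^w$, where $w\in\GG^0$. By Lemma \ref{generic}, for almost all $i$ the subgroup $(D^w)_i$ contains $y\in G_i$ whenever it contains $[y,x_i]$. Since $x_i\in X_i$, it contains $g_i$. So $g\in D^w$, whence $[g,x]\in C^w$ and
\begin{equation}\label{law}
[g,{}_{c+1}\,x]=1.
\end{equation}
The union of the sets $C_*^w$ is constructible and dense in $\GG^0$, so it contains a dense open subset of $\GG^0$. Since $X$ is dense, \eqref{law} holds for all $x\in\GG^0$. Lemma \ref{generic} now gives $g\in D^w$ for every $w\in\GG^0$, as required.

For almost all $i$ the normal subgroups $L_i$ and $S_i$ of $G_i$ satisfy the implication in Lemma \ref{depth}, and $g_i\in L_i$. If $[g_i,{}_n\,x]\in S_i$ with $n>b$, then taking $y=[g_i,{}_{n-b-1}\,x]$ we obtain $[g_i,{}_{n-1}\,x]\in S_i$. Hence $[g_i,{}_b\,x]\in S_i$ for all $x\in X_i$. By density, $[g,{}_b\,x]\in S$ for all $x\in\GG$.

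Rosenlicht's theorem \cite{ros} says that a morphism of varieties from a connected algebraic group to a torus which sends $1$ to $1$ is a homomorphism. It applies to the map $u\mapsto[g,{}_b\,x]^{-1}[g,{}_b\,xu]$ from $\GG^0$ to $S$, for each $x\in\GG$. Put $H_i=(\GG^0)_i$ and $f=|\GG:\GG^0|$. For almost all $i$, then, $H_i$ is a subgroup of index $f$ in $G_i$, we have $S_i\leq Z(H_i)$, and for every $x\in G_i$ the map
$$\psi_x\colon H_i\to S_i,\qquad\psi_x(u)=[g_i,{}_b\,x]^{-1}[g_i,{}_b\,xu],$$
is a homomorphism.

Fix such an $i$. By Baer's theorem there is $x\in G_i\setminus X_i$. The elements $s\in S_i$ with $[s,{}_n\,x]=1$ for some $n$ form a subgroup $E$. For $u\in H_i$ the elements $x$ and $xu$ act in the same way on $S_i$. So $xu\in X_i$ if and only if $[g_i,{}_b\,x]\psi_x(u)\in E$. The set of such $u$ is empty or is a coset of $\psi_x^{-1}(E)$, and it does not contain $1$. Thus at least half of $xH_i$ lies outside $X_i$. We obtain $|X_i|/|G_i|\leq1-1/(2f)$ for almost all $i$, a contradiction.
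\end{proof}

\begin{proposition}\label{index}
If $G$ is a finite linear group of degree $d$ and $|\R(g)|\leq m$, then $|G:C_G(N(g))|\leq(m^2/\delta(d^2))^{d^2}$.
\end{proposition}
\begin{proof}
Put $\delta=\delta(d^2)$. Let $\Delta$ be the set of elements of $G$ with at most $m^2/\delta$ conjugates, and let $H=C_G(\Delta)$. The linear span of $\Delta$ has a basis of at most $d^2$ elements of $\Delta$, so $|G:H|\leq(m^2/\delta)^{d^2}$. It is enough to show that the normal subgroup $K=C_G(H)$ contains $\R(g)$.

Suppose that it does not. Then $gK\notin Z_\infty(G/K)$. The group $G/K$ acts faithfully by conjugation on the span of $H$, so it is linear of degree $d^2$. By Proposition \ref{gap}, at least $\delta|G|$ elements $x$ satisfy $[g,{}_n\,x]\notin K$ for all $n$. Each such $x$ solves an equation $[z,x]=z'$ with $z,z'\in\R(g)\setminus K$. There are at most $m^2$ such equations, and the solutions of each form a coset of $C_G(z)$, if there are any. Hence some $z\notin K$ has $|C_G(z)|\geq\delta|G|/m^2$. But then $z\in\Delta\subseteq K$, a contradiction.
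\end{proof}

\section{Sinks in modules for groups of bounded order}

Let $\zeta_n$ be a primitive complex $n$th root of unity. We need two results from number theory.

\begin{itemize}
\item[(N1)] If $n>2$ is a prime power, then the numbers $\zeta_n^j-1$ with $1\leq j<n/2$ and $(j,n)=1$ are multiplicatively independent. This follows from \cite[Lemma 8.1 and Theorem 8.2]{wash}, since $\zeta_n-1$ is not a unit.
\item[(N2)] Let $\alpha,\beta$ be fixed multiplicatively independent elements of the ring of integers of a number field. For $1\leq k,l\leq m$ the ideal $(\alpha^k-1,\beta^l-1)$ has norm at most $2^{o(m)}$. This is due to Corvaja and Zannier \cite[Corollary 1 and (1.3)]{cz1}.
\end{itemize}

Fix an integer $J\geq3$. The estimates in this section may depend on $J$. Let a group $H$ of order at most $J$ act on a finite abelian group $W$ of coprime order. Let $v\in W$, and suppose that the set
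$$\Sigma=\{v(x-1)^k\mid x\in H,\ k\geq1\}$$
has at most $m$ elements.

For $x\in H$, the factorization of $X^{|x|}-1$ into cyclotomic polynomials gives a decomposition $v\Z[x]=\bigoplus_nU_{x,n}$, where $n$ runs over the divisors of $|x|$. We identify $U_{x,n}$ with a ring $\Z[\zeta_n]/\mathfrak a$ in such a way that $x$ acts as $\zeta_n$ and the component of $v$ is the identity. Put
$$U_x=v(x-1)\Z[x]=\bigoplus_{n>1}U_{x,n}.$$
If $\xi\neq1$ is an $n$th root of unity, then $\xi-1$ divides $n$ and so is a unit modulo $\mathfrak a$. Its powers are components of elements of $\Sigma$. Hence
\begin{equation}\label{rel}
(\xi-1)^k-1\in\mathfrak a\qquad\text{for some }k\text{ with }1\leq k\leq m.
\end{equation}

\begin{lemma}\label{small}
If $W$ is an $\ell$-group for a prime $\ell\leq J$, then $|U_x|\leq m^{O(1)}$.
\end{lemma}
\begin{proof}
Consider $U_{x,n}=\Z[\zeta_n]/\mathfrak a$ with $n>1$. Let $\alpha=\xi-1$, where $\xi\in\langle\zeta_n\rangle$ has prime order. Then $\alpha$ is prime to $\ell$ and is not a root of unity. Choose $f\geq1$, depending only on $n$ and $\ell$, with $\alpha^f\equiv1\pmod{\ell^2}$. The $\ell$-adic logarithm shows that $\alpha^{fk}-1$ and $k(\alpha^f-1)$ have the same valuation at each prime above $\ell$. By \eqref{rel}, the ideal $\mathfrak a$ contains $k(\alpha^f-1)$ for some $1\leq k\leq m$. So its norm is $O(m^n)$.
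\end{proof}

\begin{lemma}\label{module}
If $|W|$ is prime to $6$ and $W=\sum_{x\in H}U_x$, then $|W|\leq2^{m+o(m)}$.
\end{lemma}
\begin{proof}
For $n\geq5$ there are $n$th roots of unity $\xi,\eta\neq1$ such that $\xi-1$ and $\eta-1$ are multiplicatively independent. If $n$ is a prime power, this follows from (N1). Otherwise take $\xi$ and $\eta$ of different prime orders and compare norms. By \eqref{rel} and (N2), $|U_{x,n}|\leq2^{o(m)}$ for $n\geq5$. The $H$-submodule generated by all these subgroups also has order at most $2^{o(m)}$, and we factor it out.

Now $U_x=U_{x,2}\oplus U_{x,3}\oplus U_{x,4}=U_{x^4}+U_{x^9}$, where absent summands are read as zero. So $W$ is the sum of those $U_x$ on which $x$ acts with order $2$, $3$ or $4$. Add these subgroups one at a time, beginning with those where the order is $2$. At a given step let $U=U_x$ be the new subgroup and $A$ the sum of the earlier ones. Put
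$$I=|U+A:A|,\qquad\nu=|(\Sigma\cap U)\setminus A|.$$
We claim that $I\leq4\cdot2^\nu$. The sets counted by $\nu$ at different steps are disjoint, so the claim gives $|W|\leq4^J2^m$ and proves the lemma.

We may assume that $I>1$. Regard $U$ as a quotient ring of $\Z[x]$ whose identity is the component of $v$. Then $\Sigma$ contains
$$\Omega=\langle\alpha\rangle\cup\langle\beta\rangle,\qquad\text{where }\alpha=x-1,\quad\beta=x^{-1}-1.$$
Here $\alpha$ and $\beta$ are units and $\alpha=-x\beta$. Let $t$ be the order of $-x$, and $k$ the order of $\alpha$ modulo $\langle-x\rangle$. The groups $\langle\alpha\rangle$ and $\langle\beta\rangle$ have orders $ak$ and $bk$ with $1\leq a,b\leq t$, and their product has order $tk$. Therefore
\begin{equation}\label{union}
|\Omega|=(a+b-ab/t)k\geq(2-1/t)k.
\end{equation}
We also note that if the additive group of a finite ring $P$ has two generators and $u$ is a unit, then $|P:\Z u|\leq|P|^{1/2}$. This is because the additive order of $u$ is the exponent of $P$.

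\emph{Order $2$.} Here $x=-1$, $t=1$ and $(-2)^k=1$. So $U$ is cyclic of order at most $2^k+1$. Every element of $\Omega$ generates $U$ and hence lies outside $A$. Thus $\nu\geq k$.

\emph{Order $3$.} Here $t=6$, and $U$ is a quotient of $\Z[\zeta_3]$ in which $(\zeta_3-1)^k$ equals a power of $-\zeta_3$. Taking norms gives $|U|\leq(3^{k/2}+1)^2\leq4\cdot3^k$. If $\Omega\cap A$ is empty, then $\nu\geq11k/6$ by \eqref{union}, and the claim follows from $2^{11/6}>3$.

Otherwise $A$ contains a unit of $U$, so $I\leq2\cdot3^{k/2}$. The first five powers of $\alpha$ are
$$-1+x,\quad-3x,\quad3+6x,\quad-9-9x,\quad18+9x.$$
As $|U|$ is prime to $6$, each of them together with $1$ generates $U$ additively. So $A$ contains at most one of any six consecutive powers of $\alpha$. Hence $\nu\geq5k/6$, and the claim follows from $2^{5/6}>3^{1/2}$.

\emph{Order $4$.} Here $t=4$. Let $v_2,v_4$ be the components of $v$ in $U_{x,2},U_{x,4}$, and put $w=v_4x$. As above,
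$$|U_{x,2}|\leq2^k+1,\qquad|U_{x,4}|\leq4\cdot2^k,\qquad|U_{x,4}:\Z v_4|\leq2\cdot2^{k/2}.$$
The subgroup $U_{x^2}=\Z v_4$ has already been added, so $I\leq4\cdot2^{3k/2}$. If $\Omega\cap A$ is empty, then $\nu\geq7k/4$ and we are done.

Otherwise write $(\zeta_4-1)^j=a_j+b_j\zeta_4$ with integers $a_j,b_j$. The elements $\alpha^j$ and $\beta^j$ are
$$(-2)^jv_2+a_jv_4\pm b_jw.$$
Since one such element lies in $A$, the group $(U+A)/A$ is generated by the image of $w$. Thus $I\leq2\cdot2^{k/2}$ and $w\notin A$. If $4\nmid j$, then $|b_j|$ is a power of $2$, so at least one of $\alpha^j,\beta^j$ lies outside $A$. For $1\leq j\leq k$ the elements so obtained lie in different cosets of $\langle-x\rangle$. Hence $\nu\geq3k/4$, which proves the claim.
\end{proof}

\begin{proposition}\label{bounded}
Let $G$ be a finite group and $|\R(g)|\leq m$. If $N=N(g)$ is abelian and $|G:C_G(N)|\leq J$, then $|N|\leq2^{m+o(m)}$.
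\end{proposition}
\begin{proof}
By Lemma \ref{fit} we may assume that $M=\langle g^G\rangle$ is nilpotent. To estimate the $\pi$-part of $|N|$ we can factor out $O_{\pi'}(M)$ and assume that $M$ is a $\pi$-group.

First let $\pi=\{\ell\}$ with $\ell\leq J$. Apply Lemma \ref{gen} with $k\leq J$. By Lemmas \ref{lin} and \ref{small}, each $[g,s_i]$ has order at most $m^{O(1)}$. A subgroup of $N$ has at most $J$ conjugates, so $|N|\leq m^{O(1)}$.

Now let $\pi$ consist of all primes greater than $J$. Choose a subgroup $Q$ minimal subject to $G=QC_G(N)$. Then $C_Q(N)\leq\Phi(Q)$, so $Q$ is a $\pi'$-group. Take $v$ as in Lemma \ref{lin}. The subgroup $W$ generated by the elements $[g,x]=v(x-1)$, $x\in Q$, is a $G$-submodule of $N$. Lemma \ref{module}, with $H=Q/C_Q(N)$, gives $|W|\leq2^{m+o(m)}$. Finally, Lemma \ref{gen} with at most $J$ elements $s_i\in Q$ gives $|N:W|\leq m^{J^2}$.
\end{proof}

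\section{Sinks in finite fields}

In characteristic $p$ the group acting on the $p$-part of $N(g)$ need not have bounded order. We will control it through its eigenvalues.

Call $\lambda\in\overline{\F}_p\setminus\{0,1\}$ \emph{$m$-admissible} if the set
$$\Sigma(\lambda)=\{(\lambda^j-1)^k\mid j,k\geq1\}$$
has at most $m$ elements. Every power of $\lambda$ other than $1$ is then also $m$-admissible. Let $n$ be the order of $\lambda$, and write $|\F_p(\lambda)|=q=p^e$. Then $n\leq m$, and $e$ is the order of $p$ modulo $n$. For $n\nmid j$ put $\Gamma_j=\langle\lambda^j-1\rangle$. We have $\Gamma_j\subseteq\Sigma(\lambda)$ and $\Gamma_{pj}=\Gamma_j$. All estimates in this section are uniform in $p$.

The first lemma adapts an argument of von zur Gathen and Shparlinski \cite{gs}.

\begin{lemma}\label{degree}
If $m$ is large and $\lambda$ is $m$-admissible, then $e\leq m^{3/4}$.
\end{lemma}
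\begin{proof}
Otherwise $\langle p\rangle$ has index less than $m^{1/4}$ in $(\Z/n\Z)^*$. Put $r=\lfloor\log m\rfloor+1$. For large $m$ there are more than $rm^{1/4}$ primes up to $\sqrt m$ which do not divide $np$. So $r$ of them, say $j_1,\dots,j_r$, lie in one coset of $\langle p\rangle$. The $2^r$ products of subsets of the polynomials $X^{j_i}-1$ are distinct in $\F_p[X]$ and have degree at most $r\sqrt m<e$. Their values at $\lambda$ are therefore distinct. They all lie in $\Gamma_{j_1}$, which is impossible as $2^r>m$.
\end{proof}

The next proof uses a second theorem of Corvaja and Zannier. The following is \cite[Theorem 2]{cz2} for the functions $X^n$ and $(X-1)^k$ on the projective line.

\begin{itemize}
\item[(N3)] If $n,k\geq1$ and $p\nmid nk$, then $X^n-1$ and $(X-1)^k-1$ have at most $\max\{3(2nk)^{1/3},\,12nk/p\}$ common roots in $\overline{\F}_p$.
\end{itemize}

\begin{proposition}\label{field}
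For each $\varepsilon>0$ there is $n_0$ with the following property. If $\lambda\in\overline{\F}_p$ is $m$-admissible and $\log|\F_p(\lambda)|\geq\varepsilon m$, then $\lambda$ has order at most $n_0$.
\end{proposition}
\begin{proof}
Suppose that there is a sequence of triples $(p,\lambda,m)$ with $\log q\geq\varepsilon m$ and $n\to\infty$. Then $m\to\infty$. All assertions below concern sufficiently late terms of the sequence. By Lemma \ref{degree}, $\log p\geq\varepsilon m^{1/4}$, so $p>m^2$. We will use the identity
\begin{equation}\label{sign}
\lambda^j-1=-\lambda^j(\lambda^{-j}-1).
\end{equation}

\emph{Step 1: $n\leq m^{0.95}$.} Let $\mathcal K$ be the set of those integers $k$ which occur as orders of the groups $\Gamma_j$ and satisfy $(n,2k)\geq\sqrt n$. For $(j,n)=1$, identity \eqref{sign} shows that $n$ divides $2|\Gamma_j||\Gamma_{-j}|$. So at least one of $|\Gamma_j|,|\Gamma_{-j}|$ belongs to $\mathcal K$. By (N3),
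$$\varphi(n)/2\leq12(nm)^{1/3}|\mathcal K|,$$
where $\varphi$ is Euler's function.

Counting generators of the groups $\Gamma_j$ gives $\sum_{k\in\mathcal K}\varphi(k)\leq m$. Hence $\sum_{k\in\mathcal K}k\leq m^{1+o(1)}$. If $t\geq\sqrt n$ is a divisor of $n$ and $b$ members $k$ of $\mathcal K$ satisfy $t\mid2k$, then their sum is at least $tb^2/4$. As $n$ has at most $m^{o(1)}$ divisors, $|\mathcal K|\leq m^{1/2+o(1)}n^{-1/4}$. The displayed inequality now yields $n^{11/12}\leq m^{5/6+o(1)}$, that is, $n\leq m^{10/11+o(1)}$.

\emph{Step 2: if $100$ of the numbers $\zeta_n^j-1$ are multiplicatively independent, then the corresponding groups $\Gamma_j$ generate a group of order greater than $m^2$.} Consider the epimorphism $\Z[\zeta_n]\to\F_q$ sending $\zeta_n$ to $\lambda$. The norm of a nonzero element of its kernel is a nonzero multiple of $q$. Form the products of the $100$ given numbers with integer exponents between $0$ and $m^{1/50}$. There are more than $m^2$ of them. If the assertion fails, two have the same image. The norm of their difference gives
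$$\log q\leq n(1+100m^{1/50})=O(m^{0.97}),$$
a contradiction.

\emph{Step 3: $e$ is bounded.} Let $E$ be the multiplicative group generated by the numbers $\zeta_n^{p^i}-1$, $i\geq0$. Since $\Gamma_{p^i}=\Gamma_1$, Step 2 shows that $E$ has torsion-free rank less than $100$. The Galois automorphism $\zeta_n\mapsto\zeta_n^p$ acts on $E$ modulo torsion with some finite order $b$. Finite subgroups of $GL(99,\Z)$ have bounded order, so $b$ is bounded. We have $|\zeta_n^{p^b}-1|=|\zeta_n-1|$. Hence $p^b\equiv\pm1\pmod n$ and $e\leq2b$.

\emph{Step 4.} By Step 3, after decreasing $\varepsilon$ we have $\log p\geq\varepsilon m$. Replace $\lambda$ by a power whose order is the largest prime power dividing $n$. These orders still tend to infinity. So we have a new sequence, to which Steps 1 and 2 apply, and in which $n$ is a prime power.

Let $n'\geq n/2$ be the order of $\lambda^2$. For $(j,n)=1$, identity \eqref{sign} shows that the prime power $n'$ divides $|\Gamma_j|$ or $|\Gamma_{-j}|$. From each pair $\pm j$ choose one $j$ for which $n'$ divides $k=|\Gamma_j|$. Then $(\lambda^j-1)^{k/n'}=\lambda^a$ for some $a$. The number $(\zeta_n^j-1)^{k/n'}-\zeta_n^a$ is nonzero, because $\zeta_n^j-1$ is not a unit. Its norm gives
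$$q\leq(2^{k/n'}+1)^n\leq9^k.$$
Thus $|\Gamma_j|\geq\eta m$, where $\eta=\varepsilon/4$, for each of the $t=\varphi(n)/2$ chosen indices $j$.

These $t$ groups lie in a set of $m$ elements. By convexity, the average size of the intersection over $100$ distinct indices is at least
$$m\binom{\lfloor\eta t\rfloor}{100}\Big/\binom{t}{100}\geq(\eta/2)^{100}m.$$
So for some $100$ indices the intersection has bounded index in each of the groups $\Gamma_j$. These groups then generate a group of order $O(m)$. In view of (N1), this contradicts Step 2.
\end{proof}

\section{Proof of Theorem \ref{main}}

We collect the facts on linear groups that will be needed.

\begin{itemize}
\item[(L1)] Let $G$ be a finitely generated linear group of degree $d$. Each finite subset of $G$ is mapped injectively by some homomorphism from $G$ to $GL(d,F_0)$ with $F_0$ a finite field (Mal'cev; see \cite[Theorem 4.2]{wehr}).
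\item[(L2)] The quotient of a linear group by a finite normal subgroup is linear, and such a subgroup centralizes the identity component \cite[Theorem 6.4 and Lemma 5.5]{wehr}.
\item[(L3)] A finite subgroup $G$ of $GL(d,\overline{\F}_p)$ has normal subgroups $G_1\geq G_2\geq G_3$ such that $|G:G_1|$ is bounded in terms of $d$, the group $G_1/G_2$ is a direct product of simple groups of Lie type in characteristic $p$, the group $G_2/G_3$ is an abelian $p'$-group, and $G_3$ is a $p$-group (Larsen and Pink \cite[Theorem 0.2]{lp}).
\item[(L4)] There is an absolute constant $a$ such that every finite simple group of Lie type in characteristic $p$ is a product of $a$ Sylow $p$-subgroups (Liebeck and Pyber \cite[Theorem D]{lipy}).
\end{itemize}

\begin{lemma}\label{product}
Let $G$ be a finite subgroup of $GL(d,\overline{\F}_p)$. Then $G=XTP_1\cdots P_a$, where $|X|$ is bounded in terms of $d$, the $P_i$ are $p$-subgroups, and $T$ is a $d$-generator abelian $p'$-subgroup. Any abelian normal $p$-subgroup of $G$ has at most $d^2$ nonisomorphic composition factors as a $T$-module.
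\end{lemma}
\begin{proof}
In (L3) let $X$ be a transversal to $G_1$, and let $T$ be a complement to $G_3$ in $G_2$. By (L4) we obtain the factorization, with $P_i$ Sylow $p$-subgroups of $G_1$. The group $T$ is diagonalizable, so it has $d$ generators.

Let $U$ be an abelian normal $p$-subgroup, and let $I$ be the nilpotent algebra spanned by the matrices $u-1$, $u\in U$. The factors of the series $U\cap(1+I^i)$ embed in the $T$-modules $I^i/I^{i+1}$. The full matrix algebra is a direct sum of $d^2$ lines invariant under conjugation by $T$. Each line is a sum of copies of one irreducible $\F_pT$-module, and the last assertion follows.
\end{proof}

\begin{proposition}\label{finite}
Fix $d$ and $\varepsilon>0$. For all sufficiently large $m$ the following holds. If $p$ is any prime, $G\leq GL(d,\overline{\F}_p)$ is finite and $|\R(g)|\leq m$, then $\log|N(g)|\leq(1+\varepsilon)m$.
\end{proposition}
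\begin{proof}
Suppose that there is a sequence of counterexamples with $m\to\infty$. Again we consider only sufficiently late terms. Put $N=N(g)$ and $h=|G:C_G(N)|$. By Proposition \ref{index}, $h\leq m^{O(1)}$.

\emph{Step 1: an abelian quotient of $N$.} Write $Z(N)=Z_p\times Z_{p'}$. The index $|N:Z(N)|$ divides $h$, so $|N'|\leq h^{\log h}$ by Wiegold's form of Schur's theorem \cite{wie}. The group $Z_{p'}$ is diagonalizable and $G$ permutes its weight spaces. Hence $Z_{p'}$ has $d$ generators and $|G:C_G(Z_{p'})|\leq d!$.

Let $B_0$ be the $p'$-part of $N/N'$. The image of $Z_{p'}$ in $B_0$ has index dividing $h$. It therefore contains $hB_0$, and $|B_0:hB_0|\leq h^{d+1}$. So the kernel of multiplication by $h$ on $B_0$ has order at most $h^{d+1}$, and $G$ acts on the quotient by this kernel through a group of order at most $d!$.

Factor out $N'$, then this kernel, and then the subgroup provided by Lemma \ref{fit}. In total we have factored out a subgroup of $N$ of order at most $m^{O(\log m)}$. In the resulting quotient of $G$ the normal closure of $g$ is nilpotent. The image of $N$ is an abelian group $A\times B$, where $A$ is a $p$-group, $B$ is a $p'$-group and $|G:C_G(B)|\leq d!$.

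Proposition \ref{bounded}, applied modulo $A$, gives $|B|\leq2^{m+o(m)}$. If $|G:C_G(A)|$ were bounded on a subsequence, the same proposition would apply to $A\times B$. Consequently
\begin{equation}\label{large}
\log|A|\geq\varepsilon m/2\qquad\text{and}\qquad|G:C_G(A)|\to\infty.
\end{equation}

Now factor out also the $p'$-part of the normal closure of $g$. This normal closure becomes a $p$-group $M$, and the image of $N$ becomes $A$. Put $V=A/(pA+[A,M])$. We regard $A$ and $V$ as modules for the original linear group $G$.

Let $p^r$ be the $p$-part of $h$, so that $r=O(\log m)$. Every $p$-subgroup of $G$ is unitriangularizable. So it has class less than $d$ and exponent dividing $p^d$. Its image in $G/C_G(N)$ has $r$ generators. Hence the series of submodules $[A/pA,{}_i\,M]$, $i\geq0$, has at most $d$ nonzero factors, and the $i$th factor is a sum of $r^i$ homomorphic images of the group $V$. It follows that
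\begin{equation}\label{AV}
\log|A|\leq d(1+r)^d\log|V|.
\end{equation}

\emph{Step 2: the eigenvalues on $V$.} Write $G=XTP_1\cdots P_a$ as in Lemma \ref{product}. We show that every eigenvalue $\lambda\neq1$ of an element $s\in T$ on $V$ is $m$-admissible.

Work in the quotient by $pA+[A,M]$, where $N(g)=V$ and $[M,s]\leq V\leq Z(M)$. Choose a nonzero additive map $\theta\colon V\to\overline{\F}_p$ with $\theta(ws)=\lambda\theta(w)$ for all $w\in V$. The map $y\mapsto\theta([y,s])$ is a homomorphism on $M$ and is nonzero on $V$. So it is nonzero at some conjugate $g'$ of $g$. Apply Lemma \ref{lin} to $g'$ and $\langle s\rangle$. The resulting $v\in V$ satisfies $\theta(v)\neq0$, and
$$(\lambda^j-1)^k\theta(v)\in\theta(\R(g'))\qquad\text{for all }j,k\geq1.$$
Thus $|\Sigma(\lambda)|\leq m$.

\emph{Step 3: the order of $V$.} Let $q$ be the maximum of $|\F_p(\lambda)|$ over all eigenvalues $\lambda$ of elements of $T$ on $V$. For a subset $Y$ of $G$ let $R_Y$ be the $\F_p$-span of its image in $\operatorname{End}(V)$.

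The image of $Z_p$ in $V$ has codimension at most $r$. By Lemma \ref{product}, $V$ has at most $d^2+r$ nonisomorphic composition factors as a $T$-module. So $R_T$ is a product of at most $d^2+r$ fields. Each is generated by a cyclic image of $T$ and so has order at most $q$.

The algebra $R_{P_i}$ is generated by $r$ elements of the form $t-1$ with $t\in P_i$, and any product of $d$ of them is zero. So $\dim R_{P_i}\leq(1+r)^d$. The factorization of $G$ gives $\dim R_G\leq|X|\dim R_T\prod_i\dim R_{P_i}$. Therefore
$$\log|R_G|\leq|X|(d^2+r)(1+r)^{ad}\log q.$$
Every cyclic submodule of $V$ has order at most $|R_G|$.

Let $K$ be the subgroup generated by the $p'$-elements of $G$. Let $k$ be the least number of $p'$-elements that generate $K$ modulo $C_K(V)$. Then $k\leq\log h$. By Lemma \ref{gen}, applied in the quotient used in Step 2, the module $V$ has $k(1+\lfloor\log_pm\rfloor)$ generators. Together with \eqref{AV} this gives
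\begin{equation}\label{final}
\log|A|\leq c(1+r)^c\,k\,(1+\lfloor\log_pm\rfloor)\log q,
\end{equation}
where $c$ depends only on $d$.

\emph{Step 4: conclusion.} Suppose that $p\leq\max\{h,m\}$. Step 2 and Lemma \ref{degree} give $\log q=O(m^{3/4}\log m)$. Then \eqref{final} yields $\log|A|\leq m^{3/4}(\log m)^{O(1)}$, contrary to \eqref{large}.

Hence $p>\max\{h,m\}$. Now $r=0$, and $G/C_G(A)$ is a $p'$-group. It acts faithfully on $V=A/pA$ and is the image of $XT$. In particular $k\leq|X|+d$, so \eqref{final} becomes $\log|A|=O(\log q)$. By \eqref{large}, the ratio $(\log q)/m$ is bounded away from zero.

Proposition \ref{field} shows that an eigenvalue $\lambda$ with $|\F_p(\lambda)|=q$ has bounded order, and hence bounded degree over $\F_p$. So $(\log p)/m$ is bounded away from zero as well. Applying Proposition \ref{field} again, we find that all eigenvalues of elements of $T$ on $V$ have bounded order. As $T$ is a $d$-generator abelian $p'$-group, $|T:C_T(V)|$ is bounded. Therefore $|G:C_G(A)|$ is bounded, contrary to \eqref{large}.
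\end{proof}

Let $f(d,m)$ be the supremum of $|N(g)|$ over all linear groups of degree $d$ and all their elements $g$ having a right Engel sink with at most $m$ elements. We can now prove Theorem \ref{main} in the following form.

\begin{theorem}
The numbers $f(d,m)$ are finite, and for each $d\geq2$
$$\lim_{m\to\infty}\frac{\log f(d,m)}{m}=1.$$
Moreover, every almost right Engel element $g$ of a linear group $G$ satisfies $gN(g)\in Z_\infty(G/N(g))$.
\end{theorem}
\begin{proof}
Let $G$ be linear of degree $d$, let $|\R(g)|\leq m$, and let $Y$ be a finite subset of $N(g)$. For each $z\in\R(g)$ choose $x_z$ such that $z=[g,{}_n\,x_z]$ for infinitely many $n$. Express the elements of $Y$ as products of conjugates of elements of $\R(g)$ and their inverses. Let $H$ be generated by $g$, the $x_z$ and the finitely many conjugating elements. The smallest right Engel sink of $g$ in $H$ is $\R(g)$, and its normal closure in $H$ contains $Y$.

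By (L1), the group $H$ has a homomorphic image, linear of degree $d$ over a finite field, in which $Y$ embeds. The image $\bar g$ of $g$ satisfies $|\R(\bar g)|\leq m$ and $|N(\bar g)|\geq|Y|$. So the supremum defining $f(d,m)$ may be taken over linear groups over finite fields. Proposition \ref{finite} now gives $\limsup_m(\log f(d,m))/m\leq1$. Since $f(d,m)$ is nondecreasing in $m$, all its values are finite.

For the lower bound let $m\geq2$ and $n=|(-2)^{m-1}-1|$. Let $g$ be a rotation of order $n$ in the dihedral subgroup of order $2n$ of $GL(2,\mathbb C)$. Then $[g,x]=1$ for each rotation $x$, and $[g,{}_k\,x]=g^{(-2)^k}$ for each reflection $x$. So $|\R(g)|\leq m$ and $N(g)=\langle g\rangle$. Hence $f(d,m)\geq2^{m-1}-1$ for $d\geq2$.

Finally, since $N(g)$ is finite, $G/N(g)$ is linear by (L2). The image of $g$ in this group is right Engel, so it lies in the hypercenter by Gruenberg's theorem \cite{grue}.
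\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $A$ be the set of almost right Engel elements. If $g_1,g_2\in A$, then $g_1g_2^{-1}$ is hypercentral modulo the finite normal subgroup $N(g_1)N(g_2)$. So $A$ is a subgroup.

Suppose that $A$ is dense. Choose coset representatives $g_1,\dots,g_k\in A$ for the identity component $G^0$. Put $L=N(g_1)\cdots N(g_k)$ and $Z/L=Z_\infty(G/L)$. Then $L$ is finite, $G=ZG^0$, and $G/Z$ has trivial center. We must show that $Z=G$.

For $g\in A$ we have $[N(g),G^0]=1$ by (L2), so $[N(g),G]\leq Z$. It follows that $N(g)\leq Z$, and then that $g\in Z$. Thus $Z\cap G^0$ is dense in $G^0$. Since $L\cap G^0$ is central in $G^0$, we also have $Z\cap G^0\leq Z_\infty(G^0)$.

The terms $Z_i=Z_i(G^0)$, $i=1,2,\dots$, of the upper central series are closed in $G^0$, and their dimensions stabilize. So for some $i$ the group $Z_{i+2}/Z_i$ is finite. It is then centralized by the connected group $G^0$, whence $Z_\infty(G^0)=Z_{i+1}$. Being closed and dense, this subgroup equals $G^0$. Hence $G/Z$ is a nilpotent group with trivial center, and $Z=G$.
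\end{proof}

We finish by showing that the bound in Theorem \ref{main} must depend on the degree.

\begin{example}\label{ex}
Given $t\geq1$, choose a finite field $E$ of characteristic $2$ whose multiplicative group has a subgroup $P$ of order $3^t$. Let $H=E\rtimes P$ be the corresponding Frobenius group. Let $V$ be the $\F_3H$-module induced from a nontrivial one-dimensional $\F_3E$-module $\F_3v$, and put $G=V\rtimes H$.

An element $x\in VE$ sends $v$ to $\pm v$, so the sequence $v(x-1)^n$, $n\geq1$, is constantly $0$ or constantly $v$. Every $x\notin VE$ acts on $V$ as a $3$-element, so $x-1$ is nilpotent on $V$. Thus $|\R(v)|=2$, while $N(v)=V$ has order $3^{3^t}$. Every normal subgroup modulo which $v$ is hypercentral contains $V$.
\end{example}

\end{document}
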